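\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }%
  {\nopagebreak\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\sub}{\subseteq}
\newcommand{\obs}{{\rm s}}
\newcommand{\obc}{{\rm c}}
\newcommand{\obu}{{\rm u}}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\Large\bf A Short Proof of the Ultrametric\\[2mm]
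Invariant Manifold Theorems}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Consider an analytic dynamical system on a manifold modelled on an
ultrametric Banach space. We give a short proof of Gl\"ockner's theorems
on stable, centre-stable and centre manifolds around a fixed point.
All three are deduced from a single contraction on a space of power series.
In finite dimensions, the argument also removes the hyperbolicity
hypothesis from the stable manifold theorem.
\end{abstract}
{\footnotesize {\em Classification}: 37D10 (Primary); 46S10, 26E30 (Secondary)}

\section{Introduction and statement of main results}

Gl\"ockner \cite{Glo} showed that the classical invariant manifolds through
a fixed point exist for analytic dynamical systems over any complete
ultrametric field~$\K$, and applied them to automorphisms of Lie groups.
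His three main theorems rest on three separate constructions.
This note replaces them by one (Proposition~\ref{key}).
No result of \cite{Glo} is used in the proofs.

\medskip\noindent
{\bf Definitions and main results.}
All Banach spaces are ultrametric Banach spaces over~$\K$, and all manifolds
are analytic and modelled on such spaces. The hypotheses on tangent maps
can be expressed by the following notion.

\begin{defn}\label{split}
Let $\alpha$ be a continuous linear self-map of a Banach space~$E$, and
$0<c<b$. A decomposition $E=X\oplus Y$ into $\alpha$-invariant subspaces
is a \emph{$(c,b)$-splitting} for $\alpha$ if $B:=\alpha|_Y$ is invertible
and, for some ultrametric norm defining the topology of $E$,
\[
\|x+y\|=\max\{\|x\|,\|y\|\}\quad (x\in X,\ y\in Y),\qquad
\|\alpha|_X\|\leq c,\qquad \|B^{-1}\|\leq 1/b .
\]
\end{defn}
In the language of \cite{Glo}, $\alpha$ is \emph{$a$-hyperbolic} with
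\emph{$a$-stable subspace}~$X$ if there is such a splitting with $c<a<b$.
It is then a $(c,a)$-splitting as well.

\begin{defn}\label{stableset}
Let $f\colon M\to M$ be an analytic diffeomorphism of a manifold,
$f(p)=p$ and $a\in\;]0,1]$. Pick a chart $\kappa$ with $\kappa(p)=0$.
The \emph{$a$-stable set} is
\[
W_a^\obs:=\{q\in M\colon\ f^n(q)\to p\ \mbox{ and }\
a^{-n}\|\kappa(f^n(q))\|\to 0\}.
\]
It depends neither on the chart nor on the norm (see \ref{small}).
\end{defn}

\begin{thm}[Stable Manifold Theorem]\label{sthm}
In the situation of Definition~{\rm\ref{stableset}}, let $T_pM=X\oplus Y$ be a
$(c,a)$-splitting for $T_pf$, for some $c<a$. $($One exists if
$T_pf$ is $a$-hyperbolic.$)$ Then $W_a^\obs$ carries exactly one analytic
manifold structure for which
\begin{itemize}
\item[\rm(a)] the inclusion $W_a^\obs\to M$ is an immersion,
\item[\rm(b)] $T_p(W_a^\obs)=X$, and
\item[\rm(c)] $f$ induces an analytic diffeomorphism of $W_a^\obs$.
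\end{itemize}
In this manifold, $p$ has arbitrarily small open neighbourhoods $V$ which are
submanifolds of $M$ and satisfy $f(V)\sub V$ and
$W_a^\obs=\bigcup_{n\geq 0}f^{-n}(V)$.
\end{thm}
The $a$-hyperbolic case is \cite[Theorem~1.3]{Glo}; for the gain in
generality, see Remark~\ref{findim}. The other two theorems are local.

\begin{numba}\label{setting}
Let $f\colon M_0\to M$ be an analytic map on an open subset $M_0$ of a
manifold~$M$, and $f(p)=p$. By an \emph{invariant manifold} for $f$ we mean
an immersed submanifold $N\sub M_0$ containing $p$ such that $f$ induces an
analytic map $N\to N$. Two immersed submanifolds \emph{have the same germ}
at $p$ if they have a common open submanifold containing~$p$.
\end{numba}

\begin{thm}[Centre-Stable Manifold Theorem]\label{csthm}
In {\rm\ref{setting}}, let $a\in\;]0,1]$ and let $T_pM=X\oplus Y$ be an
$(a,b)$-splitting for $T_pf$, for some $b>a$.
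\begin{itemize}
\item[\rm(a)] There is an invariant manifold $N$ with $T_pN=X$
$($an \emph{$a$-centre-stable manifold}$)$.
\item[\rm(b)] Any two of these have the same germ at $p$.
\item[\rm(c)] In each of them, $p$ has arbitrarily small open neighbourhoods
$V$ which are submanifolds of $M$ and satisfy $f(V)\sub V$.
\end{itemize}
\end{thm}

\begin{thm}[Centre Manifold Theorem]\label{cthm}
In {\rm\ref{setting}}, let $\alpha:=T_pf$ be an automorphism and
$T_pM=E_\obs\oplus E_\obc\oplus E_\obu$ with $\alpha$-invariant summands.
Suppose that the topology is defined by an ultrametric norm which is the
maximum of the norms of the three components, and for which
$\alpha|_{E_\obc}$ is isometric, $\|\alpha|_{E_\obs}\|<1$ and
$\|(\alpha|_{E_\obu})^{-1}\|<1$.
\begin{itemize}
\item[\rm(a)] There is an invariant manifold $N$ with $T_pN=E_\obc$
$($a \emph{centre manifold}$)$.
\item[\rm(b)] Any two of these have the same germ at $p$.
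\item[\rm(c)] In each of them, $p$ has arbitrarily small open neighbourhoods
which are submanifolds of $M$ and which $f$ maps diffeomorphically onto
themselves.
\end{itemize}
\end{thm}
These are Theorems~1.9 and~1.10 of \cite{Glo}.

\medskip\noindent
{\bf Methods.}
We measure a power series by the supremum of the norms of its coefficients.
This number is a Lipschitz constant for the series on the whole unit ball,
whether one substitutes points or other series (Lemma~\ref{lip}).
Over~$\R$, the same computation loses a factor $k$ in degree~$k$.
As nothing is lost here, the invariance equation for a graph $y=\phi(x)$
is a contracting fixed point equation directly on power series, and
analyticity of $\phi$ needs no further argument. The same lemma shows that, in
a suitable chart, the deviation $\eta(x,y)=y-\phi(x)$ from the graph satisfies
\[
\|\eta(f(z))\|=\|B\,\eta(z)\|.
\]
This identity tells us which orbits lie on the graph. It also yields the
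uniqueness assertions, and the compatibility of the local pieces of $W_a^\obs$.

\medskip\noindent
{\bf Relations to the literature.}
We know of no proof of the theorems in this generality other than that
of~\cite{Glo}, from which the sequel \cite{Fin} quotes them.
For stable manifolds it follows Irwin \cite{Irw}. It introduces weighted
spaces of sequences, shows that composition operators between them are
analytic, and solves for entire orbits with a quantitative inverse function
theorem \cite[Sections~5--7]{Glo}. The streamlined version of Irwin's method
which Abbondandolo and Majer \cite{AaM} give over~$\R$ also requires
calculus on a manifold of sequences, together with a right inverse for the
linearized orbit equation.
Centre-stable manifolds are found in \cite[Section~3]{Glo} by solving the
invariance equation degree by degree and estimating the coefficients
inductively. Uniqueness of centre manifolds takes a second recursion
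\cite[Appendix~A]{Glo}. The proof below needs neither spaces of orbits nor
these recursions. It uses the inverse function theorem only in its
qualitative form, and not at all for the existence of stable and
centre-stable manifolds.

Our contraction is a variant of Hadamard's graph transform \cite{Had}, which
over $\R$ is usually applied to Lipschitz maps first, regularity being
proved afterwards. Rescaling a map and then solving an invariance equation
in a function space is a familiar device; see \cite{CFL}, \cite{Lla}.
Our norm is the Gauss norm of rigid analysis, transferred to multilinear
coefficients. The rescaling, the comparison of germs by means of decay
rates, and the exhaustion of $W_a^\obs$ by preimages of a local piece all
occur in \cite{Glo}. For power series methods in finite-dimensional
ultrametric dynamics, see also Herman and Yoccoz \cite{HaY}, and
Levy's construction of invariant analytic subvarieties \cite{Lev}.

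\section{Preliminaries and notation}

The absolute value of $\K$ is assumed non-trivial. We write
$B_r^E:=\{z\in E\colon\|z\|<r\}$ and give products the maximum norm.
Recall that $\|z+w\|=\|z\|$ if $\|w\|<\|z\|$.

\medskip\noindent
{\bf Analytic maps and manifolds.}
As in \cite{Bou} and \cite{Glo}, a map $g$ between open subsets of Banach
spaces is \emph{analytic} if each point $x$ of its domain admits an expansion
$g(x+z)=g(x)+\sum_{k\geq1}g_k(z,\ldots,z)$ for $z$ in some ball $B^E_r$,
with continuous $k$-linear maps $g_k$ such that $\sup_k\|g_k\|r^k<\infty$.
The sum of any such series is analytic on $B_r^E$ \cite[4.2.4]{Bou}.

A \emph{submanifold} is a subset which, in suitable charts, is the trace of
a complemented subspace. An \emph{immersed submanifold} of $M$ is a manifold
$N\sub M$ whose inclusion is an immersion, i.e., is analytic and identifies
each $T_qN$ topologically with a complemented subspace of $T_qM$.
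An analytic map (or immersion) with values in a submanifold is analytic
(or an immersion) as a map into that submanifold.
The \emph{inverse function theorem} \cite[5.7.6]{Bou} says that an analytic
map whose tangent map at $q$ is an isomorphism restricts to an analytic
diffeomorphism between open neighbourhoods of $q$ and of its image.

\begin{numba}\label{small}
Let $g$ be analytic near $0$, with $g(0)=0$ and $\|g'(0)\|\leq c$, where $c>0$.
Then $\|g(z)\|\leq c\|z\|$ for all small $z$. This follows from
$g(z)=g'(0)z+o(\|z\|)$ and the ultrametric inequality.
\end{numba}

\noindent
{\bf Spaces of power series.}
For Banach spaces $E$ and $F$, let $\cP(E,F)$ be the Banach space of all
families $g=(g_k)_{k\geq1}$ of continuous $k$-linear maps
$g_k\colon E^k\to F$ with
\[
\|g\|:=\sup\nolimits_k\|g_k\|<\infty .
\]
Each $g$ defines an analytic function $g(z):=\sum_k g_k(z,\ldots,z)$ on
$B_1^E$, with $g(0)=0$ and $g'(0)=g_1$. The $g_k$ need not be symmetric, and
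we do not identify series that define the same function.
A continuous linear map counts as a series with one term, and acts on series
coefficientwise. For $g\in\cP(F,G)$ and $h\in\cP(E,F)$ with $\|h\|\leq1$,
define $g\circ h\in\cP(E,G)$ by the finite sums
\begin{equation}\label{comp}
(g\circ h)_n:=\sum_{k=1}^n\ \sum_{j_1+\cdots+j_k=n}
g_k\circ(h_{j_1}\times\cdots\times h_{j_k})\qquad(j_i\geq1).
\end{equation}
This is linear in $g$, and $(g\circ h)_1=g_1\circ h_1$.

\begin{la}\label{lip}
Let $g\in\cP(F,G)$, and let $h,\tilde h\in\cP(E,F)$ have norm at most~$1$.
\begin{itemize}
\item[\rm(a)] $\|g(z)-g(\tilde z)\|\leq\|g\|\,\|z-\tilde z\|$ for
$z,\tilde z\in B_1^F$. In particular, $\|g(z)\|\leq\|g\|\,\|z\|$.
\item[\rm(b)] $\|g\circ h-g\circ\tilde h\|\leq\|g\|\,\|h-\tilde h\|$.
In particular, $\|g\circ h\|\leq\|g\|\,\|h\|$.
\item[\rm(c)] $(g\circ h)(x)=g(h(x))$ for $x\in B_1^E$.
\end{itemize}
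\end{la}
\begin{proof}
By multilinearity,
\[
g_k(z_1,\ldots,z_k)-g_k(\tilde z_1,\ldots,\tilde z_k)
=\sum_{i=1}^k g_k(\tilde z_1,\ldots,\tilde z_{i-1},\,z_i-\tilde z_i,\,
z_{i+1},\ldots,z_k).
\]
For (a), take $z_i=z$ and $\tilde z_i=\tilde z$. Each summand then has norm
at most $\|g\|\,\|z-\tilde z\|$. For (b), insert the multilinear maps
$h_{j_i}$ and $\tilde h_{j_i}$ for $z_i$ and $\tilde z_i$. Each summand is
then a multilinear map of norm at most $\|g\|\,\|h-\tilde h\|$.
In both cases the ultrametric inequality gives the claim.

For (c), evaluate all summands in (\ref{comp}), for all $n$, at
$(x,\ldots,x)$. The finitely many terms of degree $n$ have norm at most
$\|g\|\,\|x\|^n$, so the whole family is summable.
Grouping it by $n$ gives $(g\circ h)(x)$, and grouping it by $k$ gives
$g(h(x))$.
\end{proof}

\section{Centre-stable manifolds}

We begin on the unit ball of a Banach space, and then pass to manifolds.

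\begin{numba}\label{model}
Let $E=X\times Y$ be a product of Banach spaces, $0<c\leq1$ and $c<b$.
Let $B$ be an automorphism of $Y$, $u\in\cP(E,X)$ and $v\in\cP(E,Y)$, with
\[
\|B^{-1}\|\leq 1/b,\qquad \|u\|,\|v\|\leq c,\qquad v_1=0.
\]
Define $g\colon B_1^E\to B_1^X\times Y$ by $g(x,y):=(u(x,y),\,By+v(x,y))$.
\end{numba}

\begin{prop}\label{key}
In {\rm\ref{model}}, there is $\phi\in\cP(X,Y)$ with $\|\phi\|\leq1$ and
$\phi_1=0$ such that the function $\eta(x,y):=y-\phi(x)$ on $B_1^X\times Y$
satisfies
\begin{equation}\label{exact}
\|\eta(g(z))\|=\|B\,\eta(z)\|\qquad\mbox{for all $z\in B_1^E$.}
\end{equation}
\end{prop}
\begin{proof}
The set $\cD:=\{\phi\in\cP(X,Y)\colon\|\phi\|\leq1,\ \phi_1=0\}$ is a
non-empty complete metric space. For $\phi\in\cD$, put
\[
H_\phi:=\phi\circ u-v\qquad\mbox{and}\qquad
T\phi:=B^{-1}\big(H_\phi\circ(\id_X,\phi)\big).
\]
By Lemma~\ref{lip}\,(b), $\|H_\phi\|\leq c$ and $\|T\phi\|\leq c/b$.
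Since $H_\phi$ has no linear term, $T\phi\in\cD$.
For $\phi,\psi\in\cD$,
\[
B(T\phi-T\psi)=\big((\phi-\psi)\circ u\big)\circ(\id_X,\phi)
+\big(H_\psi\circ(\id_X,\phi)-H_\psi\circ(\id_X,\psi)\big).
\]
Both summands have norm at most $c\|\phi-\psi\|$, again by
Lemma~\ref{lip}\,(b). Thus $T$ is a contraction with constant $c/b$.
Let $\phi$ be its fixed point.

By Lemma~\ref{lip}\,(c), $B\phi(x)=H_\phi(x,\phi(x))$ for $x\in B_1^X$.
Hence, for $z=(x,y)\in B_1^E$,
\[
\eta(g(z))=By-H_\phi(x,y)
=B\,\eta(z)+\big(H_\phi(x,\phi(x))-H_\phi(x,y)\big).
\]
The last bracket has norm at most $c\|\eta(z)\|$ by Lemma~\ref{lip}\,(a),
whereas $\|B\,\eta(z)\|\geq b\|\eta(z)\|$. As $c<b$, (\ref{exact}) follows.
\end{proof}

\begin{prop}\label{local}
In {\rm\ref{setting}}, let $E:=T_pM=X\oplus Y$ be a $(c,b)$-splitting for
$T_pf$ with $c\leq1$, normed as in Definition~{\rm\ref{split}}.
Then there are a chart $\kappa\colon Q\to B_1^E$ of
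$M_0$ with $\kappa(p)=0$ and a submanifold $\Omega\sub Q$ through $p$ with
$T_p\Omega=X$, such that:
\begin{itemize}
\item[\rm(a)] $\Omega=Q\cap f^{-1}(\Omega)$, and
$\|\kappa(f(q))\|\leq c\|\kappa(q)\|$ for $q\in\Omega$.
\item[\rm(b)] If $f^n(q)\in Q$ for all $n\geq0$ and
$b^{-n}\|\kappa(f^n(q))\|\to0$, then $q\in\Omega$.
\item[\rm(c)] If $N$ is an invariant manifold with $T_pN\sub X$, then $p$ has
arbitrarily small open neighbourhoods $V$ in $N$ with
$f(V)\sub V\sub\Omega$. If $T_pN=X$, these can be chosen to be open
submanifolds of both $N$ and $\Omega$.
\end{itemize}
\end{prop}
\begin{proof}
Take an $E$-valued chart $\kappa$ of $M_0$ with $\kappa(p)=0$ and
differential $\id_E$ at~$p$. On some ball $B_r^E$, the map
$g:=\kappa\circ f\circ\kappa^{-1}$ is defined and given by a series with
$g_1=T_pf$ and $\|g_k\|\leq Cr^{-k}$. Replacing $\kappa$ by
$\lambda^{-1}\kappa$, where $\lambda\in\K^\times$, replaces $r$ by
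$r/|\lambda|$ and $g_k$ by $\lambda^{k-1}g_k$. For small $\lambda$ we thus
achieve that the expansion holds on $B_1^E$ and $\|g_k\|\leq c$ for all
$k\geq2$. Now $g$ has the form described in~\ref{model}.

Let $\phi$ and $\eta$ be as in Proposition~\ref{key}, and put
\[
Q:=\kappa^{-1}(B_1^E),\qquad \Omega:=\{q\in Q\colon\eta(\kappa(q))=0\}.
\]
Since $\|\phi(x)\|\leq\|x\|$, the maps $(x,y)\mapsto(x,y\mp\phi(x))$ are
mutually inverse analytic self-maps of $B_1^E$. So $\Omega$ is a submanifold.
It contains $p$, and $T_p\Omega=X$ because $\phi_1=0$.

(a) Let $q\in Q$ and $z:=\kappa(q)$. By (\ref{exact}), $\eta(z)=0$ if and only
if $\eta(g(z))=0$. In that case $g(z)=(u(z),\phi(u(z)))$ has norm
$\|u(z)\|\leq c\|z\|<1$, so that also $f(q)\in Q$. This proves both assertions.

(b) With $z:=\kappa(q)$, iteration of (\ref{exact}) gives
$b^n\|\eta(z)\|\leq\|\eta(g^n(z))\|\leq\|g^n(z)\|$ for all $n$.
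Hence $\eta(z)=0$.

(c) Give $Z:=T_pN$ the norm of $E$, and take a $Z$-valued chart $\mu$ of $N$
with $\mu(p)=0$ and differential $\id_Z$ at $p$. Apply \ref{small} to
$\mu\circ f\circ\mu^{-1}$, whose derivative $T_pf|_Z$ at $0$ has norm at
most~$c$, and to $\kappa\circ\mu^{-1}$. We obtain $L>0$ such that, for all
small $s>0$, the set $V:=\mu^{-1}(B_s^Z)$ lies in $Q$ and
\[
\|\mu(f(q))\|\leq c\|\mu(q)\|,\qquad \|\kappa(q)\|\leq L\|\mu(q)\|
\qquad\mbox{for $q\in V$.}
\]
Thus $f(V)\sub V$ and $\|\kappa(f^n(q))\|\leq Lsc^n$ for $q\in V$,
whence $V\sub\Omega$ by~(b). If $Z=X$, the analytic inclusion $V\to\Omega$
has tangent map $\id_X$ at~$p$. By the inverse function theorem, it is a
diffeomorphism onto an open subset of $\Omega$ once $s$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{csthm}]
Use Proposition~\ref{local} with $c=a$. By its part~(a), the submanifold
$\Omega$ is an $a$-centre-stable manifold. Its part~(c) gives the other two
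assertions.
\end{proof}

\section{Centre manifolds}

We apply Proposition~\ref{local} twice: first to $f$, and then to the inverse
of $f$ inside the resulting manifold. The following lemma lets us pass
between a map and its inverse.

\begin{la}\label{isom}
Let $h\colon N_0\to N$ be analytic on an open subset of a manifold $N$, with
$h(p)=p$. Suppose that $T_ph$ is a surjective isometry for an ultrametric
norm defining the topology of $T_pN$. Then $p$ has arbitrarily small open
neighbourhoods which $h$ maps diffeomorphically onto themselves.
\end{la}
\begin{proof}
Work in a $T_pN$-valued chart which sends $p$ to $0$ and has differential
$\id$ there. By the inverse function theorem, $h$ has an analytic local
inverse. By \ref{small} with $c=1$, both $h$ and this inverse map every
sufficiently small ball around $0$ into itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cthm}]
Note that $\alpha$ restricts to an automorphism of each of the three summands.
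Proposition~\ref{local}, with $X=E_\obs\oplus E_\obc$, $Y=E_\obu$ and $c=1$,
yields a submanifold $S$ with $f(S)\sub S$ and $T_pS=E_\obs\oplus E_\obc$.
By the inverse function theorem, $f$ induces a diffeomorphism $S_1\to S_0$
between open neighbourhoods of $p$ in $S$. Let $h\colon S_0\to S$ be its
inverse. Then $X=E_\obc$ and $Y=E_\obs$ form a $(1,b')$-splitting for $T_ph$,
for some $b'>1$. Proposition~\ref{local}, applied to $h$, yields a
submanifold $\Sigma\sub S_0$ of~$S$, and hence of $M$, with
$h(\Sigma)\sub\Sigma$ and $T_p\Sigma=E_\obc$.

(a) By Lemma~\ref{isom}, some open neighbourhood $U$ of $p$ in $\Sigma$
satisfies $h(U)=U$. Then $f(U)=U$, so $U$ is a centre manifold.

(b) Let $N$ be any centre manifold. By Proposition~\ref{local}\,(c) for $f$,
a neighbourhood of $p$ in $N$ lies in $S$, and so a smaller one lies in
$S_0\cap S_1$. Inside it, Lemma~\ref{isom} provides an open neighbourhood
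$V$ of $p$ in $N$ on which $f$ induces a diffeomorphism $V\to V$.
Now $V$ is an immersed submanifold of $S$ and $h|_V=(f|_V)^{-1}$.
Thus $V$ is an invariant manifold for $h$ with $T_pV=E_\obc$.
By Proposition~\ref{local}\,(c) for $h$, it has the same germ at $p$ as
$\Sigma$, and so has~$N$.

(c) By the proof of (b), all small open neighbourhoods of $p$ in $N$ are open
submanifolds of $\Sigma$, hence submanifolds of $M$. It remains to apply
Lemma~\ref{isom} to $f|_N$.
\end{proof}

\section{Global stable manifolds}

This section relies only on Proposition~\ref{local}.\medskip

\begin{proof}[Proof of Theorem~\ref{sthm}]
Write $W:=W_a^\obs$, and let $\kappa$, $Q$ and $\Omega$ be as in
Proposition~\ref{local}, with $b=a$. We first show that
\begin{equation}\label{union}
W=\bigcup_{n\geq0}f^{-n}(V)\qquad
\mbox{for each neighbourhood $V$ of $p$ in $\Omega$.}
\end{equation}
By definition, $q\in W$ if and only if $f(q)\in W$. Since $c<a\leq1$,
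Proposition~\ref{local}\,(a) shows that $\Omega\sub W$. Hence $W$ contains
the union. Conversely, the orbit of a point of $W$ eventually stays in~$Q$,
and from then on it lies in $\Omega$, by Proposition~\ref{local}\,(b).
As it converges to $p$, it meets~$V$.

\emph{Existence.} Since $f$ is a diffeomorphism, each
$\Omega_n:=f^{-n}(\Omega)$ is a submanifold of $M$.
Applying $f^{-n}$ to the identity in Proposition~\ref{local}\,(a), we get
\[
\Omega_n=f^{-n}(Q)\cap\Omega_{n+1}.
\]
So $\Omega_n$ is an open submanifold of $\Omega_{n+1}$. Consequently
$W=\bigcup_n\Omega_n$ has a manifold structure in which every $\Omega_n$ is
an open submanifold. (It is Hausdorff because the inclusion $W\to M$ is
continuous.) Properties (a) and (b) are inherited from the $\Omega_n$.
Property~(c) holds because $f$ is a bijection of $W$ which maps
$\Omega_{n+1}$ diffeomorphically onto~$\Omega_n$.

\emph{Uniqueness and the final assertion.} Let $N$ be the set $W$ with any
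manifold structure satisfying (a)--(c). By Proposition~\ref{local}\,(c),
$p$ has arbitrarily small neighbourhoods $V$ in $N$ with $f(V)\sub V$ which
are open submanifolds of both $N$ and~$\Omega$. Together with (\ref{union}),
this gives the final assertion. Fix such a~$V$. As $f^{-n}$ is a
diffeomorphism of both $N$ and $W$, the set $f^{-n}(V)$ is open in both and
inherits the same structure from both. These sets cover~$W$, so $N=W$ as
manifolds.
\end{proof}

\begin{rem}\label{findim}
If $\dim M<\infty$, the splitting required in Theorem~\ref{sthm} always
exists. Indeed, for every $a>0$, the linear algebra of
\cite[Theorem~A]{Fin} decomposes $T_pM$ into three subspaces invariant under
$\alpha:=T_pf$ and provides an ultrametric maximum norm such that
$\|\alpha\|<a$ on the first, $\|\alpha z\|=a\|z\|$ on the second, and
$\|\alpha^{-1}\|<1/a$ on the third. Let $X$ be the first subspace and $Y$ the
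sum of the others. Thus $W_a^\obs$ is an immersed submanifold for every fixed
point and every $a\in\;]0,1]$. In \cite[Section~13]{Glo} and
\cite[Theorem~D]{Fin}, this is obtained without hyperbolicity for $a=1$ and
automorphisms of Lie groups.
\end{rem}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AaM}
Abbondandolo, A. and P. Majer, \emph{On the global stable manifold},
Studia Math.\ {\bf 177} (2006), 113--131.

\bibitem{Bou}
Bourbaki, N., ``Vari\'et\'es diff\'erentielles et analytiques.
Fascicule de r\'esultats,'' Hermann, Paris, 1967.

\bibitem{CFL}
Cabr\'e, X., E. Fontich and R. de la Llave,
\emph{The parameterization method for invariant manifolds I:
manifolds associated to non-resonant subspaces},
Indiana Univ.\ Math.\ J. {\bf 52} (2003), 283--328.

\bibitem{Lla}
de la Llave, R., \emph{Invariant manifolds associated to invariant subspaces
without invariant complements: a graph transform approach},
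Math.\ Phys.\ Electron.\ J. {\bf 9} (2003), Paper~3.

\bibitem{Glo}
Gl\"ockner, H., \emph{Invariant manifolds for analytic dynamical systems over
ultrametric fields}, Expo.\ Math.\ {\bf 31} (2013), 116--150.
Our numbering refers to the preprint of August 2008, arXiv:0808.2709.

\bibitem{Fin}
Gl\"ockner, H., \emph{Invariant manifolds for finite-dimensional
non-archimedean dynamical systems}, arXiv:1412.2246.

\bibitem{Had}
Hadamard, J., \emph{Sur l'it\'eration et les solutions asymptotiques des
\'equations diff\'erentielles},
Bull.\ Soc.\ Math.\ France {\bf 29} (1901), 224--228.

\bibitem{HaY}
Herman, M. and J.-C. Yoccoz, \emph{Generalizations of some theorems of small
divisors to non-Archimedean fields}, pp.\ 408--447 in: ``Geometric Dynamics,''
Lecture Notes in Math.\ {\bf 1007}, Springer, Berlin, 1983.

\bibitem{Irw}
Irwin, M.\,C., \emph{On the stable manifold theorem},
Bull.\ London Math.\ Soc.\ {\bf 2} (1970), 196--198.

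\bibitem{Lev}
Levy, A., \emph{Isolated periodic points in several nonarchimedean variables},
arXiv:1511.00793.
\end{thebibliography}}
\end{document}
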